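\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inj}{\operatorname{in}}
\newcommand{\Rf}{\operatorname{Ref}}
\newcommand{\eqdef}{\overset{\text{def}}{=}}
\newcommand{\df}[1]{\emph{#1}}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Freyd--Mitchell embedding theorem \\ in constructive mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove the full embedding theorems of Freyd--Mitchell and of Barr
  without choice, excluded middle or power sets. The following hold in
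  the constructive set theory CZF. (1)~Every small abelian category has
  a full, faithful and exact functor into the category of modules over
  a ring. (2)~Every small regular category has a full, faithful and
  regular functor into a presheaf category. (2a)~If all its objects are
  well supported, the target can be taken to be the category of actions
  of a monoid. The injective objects of the classical argument, which
  need not exist even in ZF, are replaced by algebraically injective
  ones. When power sets are available, algebraic injectivity also gives
  an intuitionistic proof that (3)~every module embeds into a flabby
  module, which answers a question of Blechschmidt.
\end{abstract}

\section{Introduction}

We show that the Freyd--Mitchell embedding
theorem~\cite{freyd,mitchell}, which realizes any small abelian category
as a full, exactly embedded subcategory of a category of modules, needs
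neither the axiom of choice nor excluded middle. The proof turns on
extension problems
\[
\begin{tikzcd}
  X \arrow[rr,hook,"j"] \arrow[dr,"f"'] & & Z \arrow[dl,dotted] \\
  & D &
\end{tikzcd}
\]
between left exact functors. With respect to a given family of maps~$j$,
the object $D$ is \df{injective} if each such problem has a solution,
and \df{algebraically injective} if it comes with an operation
$(j,f) \mapsto f \mid j$ that supplies one.

The classical proof of the embedding theorem uses an injective
cogenerator in a category of left exact functors. One such category is
that of abelian groups, and Blass~\cite{blass} showed that ZF does not
prove the existence of a nonzero injective abelian group.
Montaruli~\cite{montaruli} took up the problem of making the theorem
constructive. She showed that the classical proof does not work in CZF,
and obtained a substitute whose target is a category of \emph{sheaves}
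of modules, which leaves open the status of the theorem itself. For
set-valued functors, the closest result is due to Forssell and
Lumsdaine~\cite{forssell:lumsdaine}, who prove constructively that
regular theories have enough models. This accounts for faithfulness and
exactness. Fullness requires, in addition, enough homomorphisms between
the models, and they show that the weak reflection principles that
classically provide homomorphisms are equivalent to forms of choice.

Our main results are the following, where the first two are theorems of
CZF.
\begin{enumerate}
\item Every small abelian category has a full, faithful and exact
  functor into the category of modules over a ring
  (Theorem~\ref{freyd:mitchell}).

  (We know of no earlier proof of this even in ZF.)
\item Barr's embedding theorem~\cite{barr:exact} holds: every small
  regular category has a full, faithful and regular functor into a
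  presheaf category (Theorem~\ref{main}). If all objects are well
  supported, presheaves on a monoid suffice.
\item With power sets, every module embeds into a flabby module, and
  every sheaf of modules embeds into a flabby sheaf of modules
  (Theorem~\ref{flabby} and Corollary~\ref{flabby:sheaves}).

  (Blechschmidt~\cite{blechschmidt} asks whether this has an
  intuitionistic proof, and notes that it does if suitable quotient
  inductive types are assumed.)
\end{enumerate}

Our starting point is Escard\'o's study of injective
types~\cite{escardo}, from which we take two ideas. The first is that
arguments about injectives that need choice go through without it when
extensions are given as data. This is how we obtain the missing
homomorphisms. The second is that algebraic injectivity can stand in for
definitions by cases, as it extends a function from a subset without
deciding membership. We use this to obtain a single ring. Classically, a
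map defined on one summand of a direct sum is extended by zero to the
others. Our summands are indexed by objects whose equality we cannot
decide, and so we make these extensions part of the injective structure.

Other ingredients also come from earlier work. The term \emph{algebraic
injectivity} is from Bourke~\cite{bourke}. Free algebraic injectives are
built by attaching each solution only once, as in Garner~\cite{garner}
and Nikolaus~\cite{nikolaus}. Deriving fullness from cokernel pairs of
left exact functors follows the classical proofs of Barr's
theorem~\cite{barr:representation,makkai}. What has to be checked is
that the free construction is conservative although we cannot tell
whether two problems are equal, or whether a problem has already been
solved. This is Lemma~\ref{amalgamation}, which adapts Harting's
description of internal direct sums as filtered colimits over finite
lists~\cite{harting}, and is related to the conservativity theorem
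of~\cite{forssell:lumsdaine}.

\section{Underlying set theory}

\subsection{Our assumptions}

\begin{enumerate}
\item Except in Section~\ref{section:flabby}, we work in
  CZF~\cite{aczel:rathjen}. Besides the elementary set operations, we
  use bounded separation, replacement, quotients, function sets, and
  recursion on the natural numbers. The results therefore hold in IZF
  and ZF too.
\item When we say that we can \df{construct} something, we mean that it
  is defined by a formula from the given data. By replacement, a
  construction can be applied to all members of a family at once.
\item A small category has a set of objects and a set of morphisms.
  Neither is assumed to have decidable equality. Limits and images are
  only required to exist, and need not be chosen.
\end{enumerate}

\subsection{Terminology and notation}

The facts recalled here are standard. Their usual proofs are
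intuitionistic and instantiate only finitely many existential statements
at a time.
\begin{enumerate}
\item A morphism is a \df{cover} if every monomorphism into its codomain
  through which it factors is invertible. A category is \df{regular} if
  it has finite limits, every morphism is a cover followed by a
  monomorphism, and covers are stable under pullback. Then every cover
  is the coequalizer of its kernel pair~\cite[A1.3.4]{elephant}. A
  functor is \df{regular} if it preserves finite limits and covers. An
  object $a$ is \df{well supported} if $a \to 1$ is a cover.

  Abelian categories are regular, with the epimorphisms as covers. In a
  functor category $\Set^{\D}$, the covers are the pointwise
  surjections.

\item A small category is \df{filtered} if it is inhabited, any two
  objects have arrows to a common object, and any two parallel arrows
  become equal after composition with some further arrow. In a filtered
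  colimit of sets, every element is represented at some stage, and two
  representatives give the same element if and only if they become equal
  at some later stage. Filtered colimits of sets commute with finite
  limits.

\item We fix a small regular category $\C$. A \df{structure} is a functor
  $X : \C \to \Set$ that preserves finite limits, and a
  \df{homomorphism} is a natural transformation. For $f : a \to b$ and
  $x \in X(a)$ we write $f \cdot x$ for $X(f)(x)$. Structures are closed
  under pointwise products and pointwise filtered colimits.

\item We write $h^a$ for the structure $\C(a,-)$. By the Yoneda lemma, a
  homomorphism $h^a \to X$ amounts to an element of $X(a)$, namely the
  image of $\id_a$.
\end{enumerate}

\section{Embeddings and generic elements}

A monomorphism $m : b \to a$ of $\C$ determines a subset of $X(a)$ in
every structure $X$. We say that $x \in X(a)$ \df{satisfies} $m$ if
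$x = m \cdot x'$ for some $x' \in X(b)$.

\begin{definition}
  A homomorphism $\alpha : X \to Y$ is an \df{embedding} if every
  $x \in X(a)$ satisfies all the monomorphisms that $\alpha(x)$
  satisfies. An element $z \in Z(a)$ of a structure is \df{generic} if
  every monomorphism it satisfies is invertible.
\end{definition}

\begin{lemma} \label{embeddings}
  Embeddings are pointwise injective and closed under composition. If
  $X \to Y_\lambda$ is a compatible family of embeddings into the stages
  of a filtered diagram of structures, then the induced homomorphism
  from $X$ to the colimit is an embedding.
\end{lemma}
\begin{proof}
  Elements $x,x' \in X(a)$ are equal if and only if
  $(x,x') \in X(a \times a)$ satisfies the diagonal, which gives
  injectivity. Closure under composition is immediate. If the image of
  $x$ in the colimit is of the form $m \cdot y$, then so is its image in
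  some $Y_\lambda$, and hence $x$ satisfies~$m$.
\end{proof}

\begin{lemma} \label{generic}
  \leavevmode
  \begin{enumerate}
  \item A morphism $q : b \to a$ is generic as an element of $h^b(a)$ if
    and only if it is a cover. In particular, $\id_a \in h^a(a)$ is
    generic.
  \item Embeddings map generic elements to generic elements.
  \item If $z$ is generic and $z = f \cdot z'$, then $f$ is a cover.
  \item If $z$ is generic and $f \cdot z = g \cdot z$ for parallel
    morphisms $f$ and $g$, then $f = g$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first two claims hold by definition. For the third, $z$ satisfies
  any monomorphism through which $f$ factors. For the fourth, $z$
  satisfies the equalizer of $f$ and $g$, because structures preserve
  equalizers.
\end{proof}

\section{Amalgamation of two structures}

We need an explicit description of pushouts under a representable
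structure. A \df{refinement} of $x \in X(a)$ is a pair $(f,x')$ with
$f : d \to a$ and $x' \in X(d)$ such that $f \cdot x' = x$. An arrow
from $(f,x')$ to $(f_1,x'_1)$ is a morphism $g : d_1 \to d$, in the
opposite direction, with $f g = f_1$ and $g \cdot x'_1 = x'$. This
defines a small category $\Rf(x)$.

\begin{lemma} \label{refinements}
  The category $\Rf(x)$ is filtered, and the homomorphisms $h^d \to X$
  given by the elements $x'$ exhibit $X$ as the colimit of the
  structures $h^d$.
\end{lemma}
\begin{proof}
  The pair $(\id_a,x)$ is a refinement. Since $X$ preserves finite
  limits, two refinements have a common one on their pullback over $a$,
  and two parallel arrows become equal on their equalizer. Any
  $y \in X(b)$ is $\pr_2 \cdot (x,y)$, where $(\pr_1,(x,y))$ is a
  refinement on $a \times b$, and so the map from the colimit is
  surjective. If $g \cdot x' = g' \cdot x'$, then $x'$ lifts to the
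  equalizer of $g$ and $g'$, which is a later stage at which they agree,
  and so the map is injective.
\end{proof}

\begin{lemma} \label{pushout}
  For structures $X,Z$ and elements $x \in X(a)$ and $z \in Z(a)$, we
  can construct a structure $X +_a Z$ with homomorphisms $\inj_1$ from
  $X$ and $\inj_2$ from $Z$ that are universal subject to
  $\inj_1(x) = \inj_2(z)$.
\end{lemma}
\begin{proof}
  Let a \df{stage} consist of a refinement $(f : d \to a,\, x')$ of $x$,
  a refinement $(f' : d' \to a,\, z')$ of $z$, and a pullback square
  \[
  \begin{tikzcd}
    p \arrow[r,"\pr_2"] \arrow[d,"\pr_1"'] & d' \arrow[d,"f'"] \\
    d \arrow[r,"f"'] & a.
  \end{tikzcd}
  \]
  An arrow of stages is a pair of arrows of refinements. The stages form
  a filtered category by Lemma~\ref{refinements}, and we let $X +_a Z$
  be the colimit of the structures~$h^p$.

  A homomorphism from this colimit to a structure $Y$ is a compatible
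  family of elements of the sets
  $Y(p) \cong Y(d) \times_{Y(a)} Y(d')$. The component in $Y(d)$ depends
  only on $(f,x')$, because any two refinements of $z$ have a common
  one, and symmetrically for the component in $Y(d')$. By
  Lemma~\ref{refinements}, these components amount to homomorphisms
  $X \to Y$ and $Z \to Y$, and their agreement in $Y(a)$ says that $x$
  and $z$ have the same image.
\end{proof}
\noindent By construction, at any stage the elements $\inj_1(x')$ and
$\inj_2(z')$ are represented by $\pr_1$ and $\pr_2$. The regularity of
$\C$ enters through the next two lemmas.

\begin{lemma} \label{pushout:embedding}
  If $z$ is generic, then $\inj_1 : X \to X +_a Z$ is an embedding.
\end{lemma}
\begin{proof}
  Let $y \in X(b)$, and suppose that $\inj_1(y)$ satisfies a
  monomorphism $m : c \to b$. At some stage we then have $g : d \to b$
  and $r : p \to c$ with $y = g \cdot x'$ and $g \pr_1 = m r$. The
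  morphism $f'$ is a cover by Lemma~\ref{generic}(3), and hence so is
  its pullback $\pr_1$. As $\pr_1$ factors through the pullback of $m$
  along $g$, that pullback is invertible. So $g$ factors through $m$,
  and $y$ satisfies~$m$.
\end{proof}

\begin{lemma} \label{descent}
  Let $z \in Z(a)$ be generic, and form $Z +_a Z$ using $z$ on both
  sides. If $y \in Z(b)$ has $\inj_1(y) = \inj_2(y)$, then
  $y = g_0 \cdot z$ for some $g_0 : a \to b$.
\end{lemma}
\begin{proof}
  Take a refinement $\zeta = (f : d \to a,\, z')$ of $z$ and a morphism
  $g : d \to b$ with $y = g \cdot z'$. At a stage over $(\zeta,\zeta)$,
  the two given elements are represented by $g \pr_1$ and $g \pr_2$.
  These become equal along some pair of arrows $\zeta \to \zeta_1$ and
  $\zeta \to \zeta_2$. By filteredness there are arrows
  $\zeta_1 \to \zeta'$ and $\zeta_2 \to \zeta'$ for which the two
  composites $\zeta \to \zeta'$ coincide. Replacing $\zeta$ by $\zeta'$,
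  and $g$ by its restriction along this composite, we may assume that
  $g \pr_1 = g \pr_2$. Now $f$ is a cover by Lemma~\ref{generic}(3), and
  so it is the coequalizer of its kernel pair $\pr_1,\pr_2$. Hence
  $g = g_0 f$ for some $g_0$, and $y = g_0 \cdot z$.
\end{proof}

\section{Amalgamation without decidable equality}

We next solve a whole set of extension problems at once, keeping the
solutions that some of them already have. Classically one would attach a
solution for each of the remaining problems, but we have no way of
telling which these are.

\begin{definition}
  A \df{partially solved system} over a structure $X$ consists of
  \begin{enumerate}
  \item a set $I$ and, for each $i \in I$, a structure $Z_i$, a generic
    element $z_i \in Z_i(a_i)$ and an element $x_i \in X(a_i)$,
  \item a subset $S \subseteq I$ and, for each $i \in S$, a homomorphism
    $s_i : Z_i \to X$ with $s_i(z_i) = x_i$.
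  \end{enumerate}
  A \df{solution} of the system in a structure $Y$ is a homomorphism
  $\alpha : X \to Y$ together with a family of homomorphisms
  $w_i : Z_i \to Y$ such that
  \[
    w_i(z_i) = \alpha(x_i) \text{ for all } i \in I,
    \qquad
    w_i = \alpha \circ s_i \text{ for all } i \in S.
  \]
  It is \df{initial} if every solution is obtained from it by
  composition with a unique homomorphism.
\end{definition}

\begin{lemma} \label{amalgamation}
  For any partially solved system over $X$ we can construct an initial
  solution, and its homomorphism $X \to X'$ is an embedding.
\end{lemma}
\begin{proof}
  We define a category $L$ whose objects are the finite lists of
  elements of $I$. An arrow from $\lambda = (i_1,\dots,i_n)$ to
  $\mu = (j_1,\dots,j_m)$ is a function
  $\sigma : \{0,\dots,n\} \to \{0,\dots,m\}$ with $\sigma(0) = 0$ such
  that, for every $k > 0$,
  \[
    \sigma(k) > 0 \implies i_k = j_{\sigma(k)},
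    \qquad
    \sigma(k) = 0 \implies i_k \in S.
  \]
  Arrows compose as functions. Thus an arrow may merge equal entries and
  discard solved ones.

  The category $L$ is filtered. The empty list is an initial object, and
  two lists map to their concatenation. Given
  $\sigma,\tau : \lambda \to \mu$, consider the equivalence relation on
  $\{0,\dots,m\}$ generated by the pairs $(\sigma(k),\tau(k))$. It is
  decidable, being generated by a finite list of pairs of numbers. For a
  generating pair of positive numbers, the two entries of $\mu$ are
  equal. For a generating pair with exactly one positive number, the
  entry of $\mu$ lies in $S$. It follows that all entries indexed by the
  class of $0$ lie in $S$, and that the entries indexed by any other
  class are equal to one another. Listing the common values of these
  other classes gives a list $\nu$, and the quotient map is an arrow
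  $\rho : \mu \to \nu$ with $\rho\sigma = \rho\tau$.

  For $\lambda = (i_1,\dots,i_n)$, let $X_\lambda$ be obtained from $X$
  by $n$ applications of Lemma~\ref{pushout}, the $k$th of which
  attaches a copy of $Z_{i_k}$ by identifying $z_{i_k}$ with the image
  of $x_{i_k}$. A new copy is attached at every position, whether or not
  the entry is repeated or solved. The homomorphism $X \to X_\lambda$ is
  an embedding by Lemmas~\ref{pushout:embedding} and~\ref{embeddings}. A
  homomorphism $X_\lambda \to Y$ amounts to homomorphisms
  $\alpha : X \to Y$ and $\beta_k : Z_{i_k} \to Y$ with
  $\beta_k(z_{i_k}) = \alpha(x_{i_k})$ for $k = 1,\dots,n$.

  An arrow $\sigma : \lambda \to \mu$ therefore induces a homomorphism
  $X_\lambda \to X_\mu$ under $X$, which maps the $k$th copy identically
  to the $\sigma(k)$th copy if $\sigma(k) > 0$, and through
  $s_{i_k} : Z_{i_k} \to X$ if $\sigma(k) = 0$. This is functorial by
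  the universal property. Let $X'$ be the colimit. It is a structure,
  and $X \to X'$ is an embedding by Lemma~\ref{embeddings}.

  It remains to see that cocones with vertex $Y$ are the same as
  solutions in $Y$. Given a cocone, the empty list provides $\alpha$ and
  the list $(i)$ provides $w_i$. The arrows $() \to \lambda$ and
  $(i_k) \to \lambda$ force the component at $\lambda$ to be
  $(\alpha,w_{i_1},\dots,w_{i_n})$, and for $i \in S$ the arrow
  $(i) \to ()$ forces $w_i = \alpha \circ s_i$. Conversely, the
  components defined in this way from a solution are compatible with all
  arrows of $L$.
\end{proof}

A first application is to sums indexed by arbitrary sets.

\begin{lemma} \label{sums}
  For any object $u$ and any family $(Z_i)_{i \in I}$ of structures with
  generic elements $z_i \in Z_i(u)$, we can construct a structure $W$
  and a family of embeddings $Z_i \to W$.
\end{lemma}
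\begin{proof}
  Let $W$ be the initial solution of the system over $h^u$ with
  $x_i = \id_u$ and $S$ empty. A solution of this system in $Y$ is an
  element of $Y(u)$ with homomorphisms $w_i : Z_i \to Y$ that map every
  $z_i$ to it. Given $i_0 \in I$, consider also the system over
  $Z_{i_0}$ with $x_i = z_{i_0}$ for all $i$, with $S = \{i_0\}$ and
  with $s_{i_0} = \id$. Its solutions amount to the same data, with
  $\alpha = w_{i_0}$. So $W$ is an initial solution of this system too,
  and $w_{i_0} : Z_{i_0} \to W$ is an embedding by
  Lemma~\ref{amalgamation} and the uniqueness of initial solutions up to
  isomorphism.
\end{proof}
\noindent We call $W$ the \df{sum} of the family \df{over $u$}.

\section{Algebraically injective structures}

In this section we fix a set $J$ and a family of structures $Z_j$ with
generic elements $z_j \in Z_j(a_j)$, for $j \in J$. We consider
extensions along the corresponding homomorphisms $h^{a_j} \to Z_j$.

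\begin{definition}
  A structure $D$ is \df{algebraically $J$-injective} if it is equipped
  with a function that assigns to each $j \in J$ and $x \in D(a_j)$ a
  homomorphism
  \[
    x \mid j : Z_j \to D \qquad\text{with}\qquad (x \mid j)(z_j) = x.
  \]
\end{definition}
\noindent As for types~\cite{escardo}, a product of algebraically
injective structures is algebraically injective, with extensions
computed in each coordinate.

\begin{theorem} \label{hull}
  For any structure $X$ we can construct an algebraically $J$-injective
  structure $TX$ and an embedding $\eta : X \to TX$ such that every
  homomorphism from $X$ to an algebraically $J$-injective structure
  extends along $\eta$.
\end{theorem}
\begin{proof}
  Starting from $X_0 \eqdef X$, we construct structures $X_n$,
  embeddings $\iota_n : X_n \to X_{n+1}$, and homomorphisms
  $s^n_{j,x} : Z_j \to X_{n+1}$ indexed by
  \[
    I_n \eqdef \{ (j,x) : j \in J,\ x \in X_n(a_j) \},
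  \]
  in such a way that
  \begin{equation} \label{coherence}
    s^n_{j,x}(z_j) = \iota_n(x),
    \qquad
    s^{n+1}_{j,\iota_n(x)} = \iota_{n+1} \circ s^n_{j,x}.
  \end{equation}
  Consider the system over $X_n$ indexed by $I_n$ whose entry at $(j,x)$
  is given by $z_j$ and $x$. For $n = 0$ its solved part is empty. For
  $n > 0$ it consists of the pairs $(j,\iota_{n-1}(x))$ with
  $(j,x) \in I_{n-1}$, solved by $s^{n-1}_{j,x}$. This is well defined
  because $\iota_{n-1}$ is injective. We let $X_{n+1}$, $\iota_n$ and
  $s^n$ be the initial solution given by Lemma~\ref{amalgamation}.

  Let $TX$ be the colimit of the sequence. Then $\eta : X \to TX$ is an
  embedding by Lemma~\ref{embeddings}. If an element of $TX(a_j)$ is
  represented by $x \in X_n(a_j)$, we take its extension to be
  $s^n_{j,x}$ followed by $X_{n+1} \to TX$. By the second equation
  of~\eqref{coherence}, this is independent of the representative, and
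  so it defines a function without any choice. By the first, it makes
  $TX$ algebraically $J$-injective.

  Now let $D$ be algebraically $J$-injective and $\alpha_0 : X \to D$ be
  a homomorphism. By recursion, let $\alpha_{n+1} : X_{n+1} \to D$ be
  the unique homomorphism with
  \[
    \alpha_{n+1} \circ \iota_n = \alpha_n,
    \qquad
    \alpha_{n+1} \circ s^n_{j,x} = \alpha_n(x) \mid j.
  \]
  For it to exist, the right-hand sides must form a solution of the
  $n$th system. The condition on the elements $z_j$ holds by the
  definition of algebraic injectivity. The condition on the solved part
  holds because, for $n > 0$ and $(j,x) \in I_{n-1}$,
  \[
    \alpha_n(\iota_{n-1}(x)) \mid j
    \;=\; \alpha_{n-1}(x) \mid j
    \;=\; \alpha_n \circ s^{n-1}_{j,x}.
  \]
  The homomorphisms $\alpha_n$ induce the required extension
  $TX \to D$.
\end{proof}
\noindent It matters that both occurrences of injectivity in this
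theorem are algebraic. The last step would need choice if $D$ were
merely injective, and we are going to apply it to structures $D$ that
are themselves built with~$T$.

\section{The full embedding of regular categories}

We prove Barr's theorem in a form that keeps track of the objects of the
indexing category.

\begin{theorem} \label{main} \emph{(Full embedding of regular categories.)}
  Let $\C$ be a small regular category, and let $U$ be a set of objects
  such that every object of $\C$ has a cover onto some member of $U$.
  Then we can construct a small category $\D$ with set of objects $U$
  and a full, faithful and regular functor
  \[
    E : \C \to \Set^{\D}.
  \]
  Moreover, each functor $E(a)$ is generated by a single element.
\end{theorem}
\begin{proof}
  For $u \in U$, let $Q_u$ be the set of all covers $q : a_q \to u$. The
  elements $q \in h^{a_q}(u)$ are generic by Lemma~\ref{generic}(1). Let
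  $G_u$ be the sum over $u$ of the structures $h^{a_q}$ for $q \in Q_u$,
  and let $g_q \in G_u(a_q)$ be the image of the identity under the
  embedding $h^{a_q} \to G_u$ of Lemma~\ref{sums}. It is generic by
  Lemma~\ref{generic}(2). We let $J$ index the following two families of
  generic elements:
  \begin{enumerate}
  \item[(A)] $c \in h^b(a)$, for all covers $c : b \to a$ of $\C$,
  \item[(B)] $g_q \in G_u(a_q)$, for all $u \in U$ and $q \in Q_u$.
  \end{enumerate}

  Using Theorem~\ref{hull} for this $J$, define
  \[
    M_u \eqdef T G_u, \qquad
    e_q \eqdef \eta(g_q) \in M_u(a_q), \qquad
    P_q \eqdef M_u +_{a_q} M_u,
  \]
  where the pushout uses the generic element $e_q$ on both sides. The
  homomorphisms $h^{a_q} \to G_u \to M_u$ are embeddings, and so is
  $\inj_1 : M_u \to P_q$ by Lemma~\ref{pushout:embedding}. Hence the
  image of $q \in h^{a_q}(u)$ in $P_q(u)$ is generic, and we can form
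  the sum $W_u$ over $u$ of the structures $P_q$ for $q \in Q_u$. For
  $l = 1,2$, let $k^q_l$ be the composite
  \[
    M_u \xrightarrow{\ \inj_l\ } P_q \longrightarrow W_u
    \xrightarrow{\ \eta\ } T W_u.
  \]
  Then $k^q_1(e_q) = k^q_2(e_q)$. The last two homomorphisms in the
  composite are embeddings and hence injective, so that
  Lemma~\ref{descent} gives, for all $y \in M_u(b)$,
  \begin{equation} \label{separation}
    k^q_1(y) = k^q_2(y) \implies
    y = f \cdot e_q \text{ for some } f : a_q \to b.
  \end{equation}

  Define
  \[
    N_u \eqdef M_u \times T W_u,
  \]
  which is algebraically $J$-injective, being a product of two such
  structures. Let $\D(u,v)$ be the set of homomorphisms $N_u \to N_v$,
  and let $E(a)(u) \eqdef N_u(a)$, with the evident actions of $\C$ and
  $\D$.

  The functor $E$ preserves finite limits because each $N_u$ does. If
  $c : b \to a$ is a cover and $x \in N_u(a)$, then (A) gives a
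  homomorphism $h^b \to N_u$ that maps $c$ to $x$, and the image $y$ of
  $\id_b$ has $c \cdot y = x$. So $E(c)$ is pointwise surjective, and
  $E$ is regular.

  Now let $a$ be any object, and take a cover $q : a \to u$ with
  $u \in U$. Omitting the superscript $q$, put
  \[
    e \eqdef (e_q, k_1(e_q)) = (e_q, k_2(e_q)) \in N_u(a).
  \]
  We claim that $e$ generates $E(a)$. Given $v \in U$ and
  $x \in N_v(a)$, by (B) there is a homomorphism $G_u \to N_v$ that maps
  $g_q$ to $x$. By Theorem~\ref{hull} it extends to $M_u$. Composing
  with the projection $N_u \to M_u$, we get $t \in \D(u,v)$ with
  $t(e) = x$, as claimed.

  If $f,f' : a \to b$ have $E(f) = E(f')$, then
  $f \cdot e_q = f' \cdot e_q$, and $f = f'$ by Lemma~\ref{generic}(4).
  So $E$ is faithful.

  To show that it is full, let $\phi : E(a) \to E(b)$ be a natural
  transformation, and write $\phi_u(e) = (y,y')$. For $l = 1,2$, the
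  endomorphism $(m,m') \mapsto (m,k_l(m))$ of $N_u$ fixes $e$. By
  naturality it also fixes $(y,y')$, which means that
  \[
    k_1(y) = y' = k_2(y).
  \]
  By~\eqref{separation} there is $f : a \to b$ with $y = f \cdot e_q$.
  Then $y' = f \cdot k_1(e_q)$, and so $\phi_u(e) = f \cdot e$. Any
  $x \in N_v(a)$ is $t(e)$ for some $t \in \D(u,v)$, and hence
  \[
    \phi_v(x) = t(\phi_u(e)) = t(f \cdot e) = f \cdot x.
  \]
  Therefore $\phi = E(f)$.
\end{proof}

Taking $U$ to be the set of all objects, or the singleton of a terminal
object, we get the following.

\begin{corollary} \label{barr}
  Every small regular category has a full, faithful and regular functor
  into a presheaf category. If all its objects are well supported, it
  has such a functor into the category of sets with an action of a
  monoid.
\end{corollary}

\section{The full embedding of abelian categories}

\begin{theorem} \label{freyd:mitchell}
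  \emph{(Constructive Freyd--Mitchell theorem.)}
  For every small abelian category $\A$ there are a unital ring $R$ and
  a full, faithful and exact functor from $\A$ to the category of left
  $R$-modules, all of whose values are cyclic modules.
\end{theorem}
\begin{proof}
  The category $\A$ is regular, and every morphism $a \to 0$ is an
  epimorphism. So Theorem~\ref{main} applies with $U = \{0\}$. Its proof
  gives a regular functor $N : \A \to \Set$ with the following
  properties, where $R$ is the monoid of natural endomorphisms of $N$.
  Each $N(a)$ is generated by one element under the action of $R$, and
  the $R$-equivariant functions $N(a) \to N(b)$ are precisely the
  functions $N(f)$, for unique $f : a \to b$.

  Every object of $\A$ is an abelian group object, and every morphism is
  a homomorphism of group objects. Because $N$ preserves finite
  products, the sets $N(a)$ are abelian groups, the functions $N(f)$ are
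  additive, and $N(f+g) = N(f) + N(g)$. Every $t \in R$ has additive
  components, by naturality with respect to the projections and the
  addition $a \times a \to a$. Hence $R$ is a ring under pointwise
  addition and composition, each $N(a)$ is a cyclic left $R$-module, and
  each $N(f)$ is linear.

  The resulting functor into $R$-modules is faithful, and it is full
  because linear maps are equivariant. It preserves kernels and maps
  epimorphisms to surjections, and so it is exact.
\end{proof}
\noindent In this case $G_0$ is the direct sum of all the functors
$h^a$, and (B) says that any element of $N(a)$ extends to a family in
$\prod_b N(b)$. With excluded middle we could put $0$ at every $b \ne a$,
and (B) would be superfluous.

\section{Flabby modules in the presence of power sets}
\label{section:flabby}

Injective modules are also used to resolve sheaves, and there flabby
modules are the usual alternative. We finish by showing that there are
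enough of them. This section is independent of the previous ones. We
work in IZF, or in the internal language of an elementary topos, and
write $\Omega$ for the set of subsets of a singleton, regarded as truth
values.

\begin{definition}
  Following~\cite{escardo}, a set $D$ is \df{algebraically flabby} if it
  is equipped with a function that assigns to each $p \in \Omega$ and
  $\phi : p \to D$ an element of $D$ equal to every value of $\phi$.
\end{definition}
\noindent Then any subset of $D$ with at most one element is contained
in a singleton, which is flabbiness in the sense
of~\cite{blechschmidt}. A product of algebraically flabby sets is
algebraically flabby, coordinate by coordinate.

Escard\'o shows that excluded middle makes all pointed types
algebraically flabby. We apply his argument inside a family of Boolean
subtoposes, familiar from Barr's covering theorem~\cite{barr:points} and
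Friedman's translation~\cite{friedman}. They take the place of the
points in Godement's construction~\cite{godement}. For $r \in \Omega$,
consider the local operator
\[
  j_r(p) \eqdef ((p \Rightarrow r) \Rightarrow r).
\]
A set $D$ is a \df{$j_r$-sheaf} if the map $D \to D^p$ is a bijection
whenever $j_r(p)$ holds. In a sheaf, $j_r(x=y)$ implies $x=y$. We use
the associated sheaf functor $L_r$, whose construction is uniform in
$r$. It preserves finite limits, and its unit $X \to L_r X$ identifies
$x$ and $y$ if and only if $j_r(x=y)$ holds~\cite[A4.4]{elephant}.

\begin{lemma} \label{pointed}
  A $j_r$-sheaf $D$ with a given point $d_0$ is algebraically flabby,
  uniformly in $r$, $D$ and $d_0$.
\end{lemma}
\begin{proof}
  Given $\phi : p \to D$, let $p' \eqdef p \vee (p \Rightarrow r)$. If
  $p' \Rightarrow r$, then $p \Rightarrow r$, hence $p'$, and hence $r$.
  So $j_r(p')$ holds. Define $\phi' : p' \to D$ to be $\phi$ when $p$
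  holds and $d_0$ when $p \Rightarrow r$ holds. If both hold, then so
  does $r$, so that $j_r$ is constantly true and any two elements of $D$
  are equal. Thus $\phi'$ is well defined, and we take the unique
  element of $D$ that extends it.
\end{proof}

\begin{theorem} \label{flabby}
  Every module $M$ over a ring $R$ has a natural linear injection into
  the algebraically flabby $R$-module $\prod_{r \in \Omega} L_r M$.
\end{theorem}
\begin{proof}
  Since $L_r$ preserves finite products, $L_r M$ is a module over
  $L_r R$, and hence over $R$, and the unit $M \to L_r M$ is linear.
  Each $L_r M$ is algebraically flabby by Lemma~\ref{pointed} with
  $d_0 = 0$, and hence so is the product. If $x$ and $y$ have the same
  image in the product, then $j_r(x=y)$ holds for all $r$. Taking $r$ to
  be the truth value of $x=y$, we get $(r \Rightarrow r) \Rightarrow r$,
  and so $x=y$.
\end{proof}

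\begin{corollary} \label{flabby:sheaves}
  Every sheaf of modules on a ringed space or locale embeds into a sheaf
  of modules in which every local section extends to a global section.
\end{corollary}
\begin{proof}
  Interpret Theorem~\ref{flabby} in the topos of sheaves. A section of
  the resulting module over an open $V$ is a globally defined pair
  $(p,\phi)$ with $p = V$. The flabbiness operation is a morphism of
  sheaves, and it maps this pair to a global section that extends the
  given one.
\end{proof}
\noindent This provides flabby resolutions intuitionistically. Their
acyclicity is a separate matter, whose usual proof relies on Zorn's
lemma~\cite{blechschmidt}, and we make no claim about it.

\begin{thebibliography}{99}

\bibitem{aczel:rathjen}
P.~Aczel and M.~Rathjen.
\newblock Notes on constructive set theory.
\newblock Report~40, Institut Mittag-Leffler, 2001.

\bibitem{barr:exact}
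M.~Barr.
\newblock Exact categories.
\newblock In \emph{Exact Categories and Categories of Sheaves}, Lecture
Notes in Mathematics 236, pages 1--120. Springer, 1971.

\bibitem{barr:points}
M.~Barr.
\newblock Toposes without points.
\newblock \emph{J. Pure Appl. Algebra}, 5:265--280, 1974.

\bibitem{barr:representation}
M.~Barr.
\newblock Representation of categories.
\newblock \emph{J. Pure Appl. Algebra}, 41:113--137, 1986.

\bibitem{blass}
A.~Blass.
\newblock Injectivity, projectivity, and the axiom of choice.
\newblock \emph{Trans. Amer. Math. Soc.}, 255:31--59, 1979.

\bibitem{blechschmidt}
I.~Blechschmidt.
\newblock Flabby and injective objects in toposes.
\newblock arXiv:1810.12708, 2018.

\bibitem{bourke}
J.~Bourke.
\newblock Equipping weak equivalences with algebraic structure.
\newblock \emph{Math. Z.}, 294:995--1019, 2020.

\bibitem{escardo}
M.~H. Escard\'o.
\newblock Injective types in univalent mathematics.
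\newblock \emph{Math. Structures Comput. Sci.}, 31:89--111, 2021.

\bibitem{forssell:lumsdaine}
H.~Forssell and P.~LeF. Lumsdaine.
\newblock Constructive reflectivity principles for regular theories.
\newblock \emph{J. Symb. Log.}, 84:1348--1367, 2019.

\bibitem{freyd}
P.~Freyd.
\newblock \emph{Abelian Categories}.
\newblock Harper \& Row, 1964.

\bibitem{friedman}
H.~Friedman.
\newblock Classically and intuitionistically provably recursive functions.
\newblock In \emph{Higher Set Theory}, Lecture Notes in Mathematics 669,
pages 21--27. Springer, 1978.

\bibitem{garner}
R.~Garner.
\newblock Understanding the small object argument.
\newblock \emph{Appl. Categ. Structures}, 17:247--285, 2009.

\bibitem{godement}
R.~Godement.
\newblock \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}.
\newblock Hermann, 1958.

\bibitem{harting}
R.~Harting.
\newblock Internal coproduct of abelian groups in an elementary topos.
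\newblock \emph{Comm. Algebra}, 10:1173--1237, 1982.

\bibitem{elephant}
P.~T. Johnstone.
\newblock \emph{Sketches of an Elephant: A Topos Theory Compendium}.
\newblock Oxford University Press, 2002.

\bibitem{makkai}
M.~Makkai.
\newblock On full embeddings~I.
\newblock \emph{J. Pure Appl. Algebra}, 16:183--195, 1980.

\bibitem{mitchell}
B.~Mitchell.
\newblock The full imbedding theorem.
\newblock \emph{Amer. J. Math.}, 86:619--637, 1964.

\bibitem{montaruli}
A.~G. Montaruli.
\newblock Towards constructivising the Freyd--Mitchell embedding theorem.
\newblock arXiv:2203.12490, 2022.

\bibitem{nikolaus}
T.~Nikolaus.
\newblock Algebraic models for higher categories.
\newblock \emph{Indag. Math.}, 21:52--75, 2011.

\end{thebibliography}

\end{document}
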